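# The compression theorem by almost isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compression theorem of Rourke and Sanderson straightens a normal vector field on $M^m\subset Q^q\times\mathbb R$, where $q-m\ge1$, by a $C^0$-small isotopy. We show that the ambient isotopy can be chosen $(1+\varepsilon)$-bi-Lipschitz and, at the same time, small in the Sobolev space $W^{2,\,2(q-m)+1}$. The exponent is best possible. For an embedding in general position with singular projection, the least curvature compatible with distortion $1+\varepsilon$ is exponential in $1/\varepsilon$. The bound on distortion extends to several fields, to families, and to directed embeddings which avoid a thin singularity.

**AMS Classification** 57R25; 57R40, 57R42, 57R52, 46E35

**Keywords** Compression, isotopy, bi-Lipschitz map, Sobolev norm, directed embedding

## 1 Introduction

Manifolds and maps are smooth, and manifolds have no boundary unless we say so. Vector fields along a submanifold $M$ are called *normal* if they are linearly independent modulo $TM$. The coordinate fields of the second factor of $Q\times\mathbb R^n$ are $e_1,\dots,e_n$. An ambient isotopy $h_t$ *straightens* $n$ normal fields if they are homotopic, through normal fields, to the fields $dh_1^{-1}(e_i)$. In that case $h_1(M)$ projects to an immersion in $Q$. Sobolev norms of $h_t-\mathrm{id}$ are taken after embedding the ambient manifold in a Euclidean space.

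Our main result is the following.

**Sharp Compression Theorem.** *Let a closed manifold $M^m$ be embedded in $Q^q\times\mathbb R^n$ with $n$ normal fields, and suppose that $d=q-m\ge1$. Give $Q\times\mathbb R^n$ any Riemannian metric and let $\varepsilon>0$. Then the fields can be straightened by an ambient isotopy $h_t$ such that, for every $t$:*

- *$h_t$ is $(1+\varepsilon)$-bi-Lipschitz and moves points less than $\varepsilon$;*
- *$h_t$ is within $\varepsilon$ of the identity in $W^{2,\,2d+n}$;*
- *if $d\ge2$, then $h_t|M$ is within $\varepsilon$ of the inclusion in $W^{2,d}(M)$.*

*Neither exponent can be increased, for any $n$ and any $1\le d\le m$.*

For $d>m$ general position gives a $C^\infty$-small isotopy. For $d=0$ the sphere $S^m\subset\mathbb R^m\times\mathbb R$ cannot be compressed at all.

If we keep only the bound on displacement, this is the Compression Theorem of Rourke and Sanderson and its version for several fields [14; 2.1, 4.4, 4.5]. That result also follows from Gromov's theorem on directed embeddings [8; 2.4.5], and there are other proofs in [5, 15]. Szűcs extended it to stratified manifolds [18]. Eliashberg and Mishachev removed the condition on dimensions by allowing singularities [5, 7]. In all this work the isotopy is small in the $C^0$ sense. It cannot in general be $C^1$-small, since tangent planes have to turn through a definite angle.

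The theorem above says that they can be turned with almost no stretching of the ambient space. We know of no earlier result of this kind. Theillière's isometric totally real maps [19] concern the induced metric and are only $C^1$.

We determine all the spaces $W^{l,p}$ in which the isotopy can be made small, and we find the cost in curvature. For one field, and $M$ in general position with singular projection, the least possible curvature of $h_1(M)$ lies between $e^{c/\varepsilon}$ and $e^{C/\varepsilon}$.

The proof removes tangencies one Boardman stratum at a time. This scheme is due to Gromov and Eliashberg [9], and its use for compression is suggested in the remark after [14; 4.4]. Along each stratum we perform a slow twist, a relative of the logarithmic spiral; see [3, 10, 12]. The cut-off we use is that of Bär and Hanke [1]. The new point is that such a twist factors into a motion along $M$ and a motion along the leaves of a foliation. It therefore leaves the stratification intact, and the induction can continue.

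A second argument, by convex integration, gives the distortion bound for the Normal Deformation Theorem [14; 4.7] and for embeddings avoiding a thin singularity. Without that bound, the latter result is Gromov's; see [8; 2.4.5] and [6; 19.4]. Here is one consequence of each argument. Sobolev approximation by immersions, as in the first, goes back to [4].

**Corollary 1.1.** *Let $M^m$ be closed, let $q-m\ge2$, and let $f\colon M\to Q^q$ be covered by a bundle monomorphism $TM\to TQ$. Then $f$ is a limit of immersions, uniformly and in $W^{2,q-m}$.*

**Corollary 1.2.** *Let $M^m\subset\mathbb C^m$ be closed, and suppose that its field of tangent planes is homotopic to a field of totally real planes. Then $M$ can be made totally real by an ambient isotopy which is $(1+\varepsilon)$-bi-Lipschitz and moves points less than $\varepsilon$.*

**Proofs.** For the first we argue as in [16; section 2]. Let $F$ be the monomorphism and $g\colon M\to\mathbb R^n$ an embedding. Linear homotopies of monomorphisms join $(F,0)$ to $(F,dg)$ and $(F,dg)$ to $(df,dg)$. So the embedding $(f,g)$ has $n$ normal fields. Straighten them and project to $Q$.

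For the second, let $\ell$ be an $(m-1)$-plane. If $\ell$ contains a complex line, no totally real plane contains $\ell$. Otherwise, among the $m$-planes containing $\ell$, those which are not totally real form a projective subspace of codimension two. Hence corollary 4.4 applies. ∎

The main theorem is proved in section 2. Section 3 treats sharpness and curvature, and section 4 treats directed embeddings. The appendix contains the general position that we need. The Sobolev estimates are not claimed in the generality of section 4, and the upper bound on curvature is proved only for one field and in general position.

## 2 The twisting proof

Put $X=Q\times\mathbb R^n$ and $d=q-m$. Let $l\ge1$ be an integer and $1\le p<\infty$. Call $(l,p)$ *soft in dimension $N$* if
$$(l-1)p<N,\qquad\text{or}\qquad (l-1)p=N\ \text{ and }\ p>1.$$
These are exactly the pairs for which $W^{l,p}(\mathbb R^N)$ does not embed in $C^1$.

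**Theorem 2.1.** *Let $M$ be closed and embedded in $X$ with $n$ normal fields, and let $d\ge1$. Suppose given $\varepsilon>0$ and finitely many pairs $(l,p)$. The fields can be straightened by an ambient isotopy $h_t$, supported in a given neighbourhood of $M$, such that for every $t$:*

*(a) $h_t$ is $(1+\varepsilon)$-bi-Lipschitz and moves points less than $\varepsilon$;*

*(b) $\|h_t-\mathrm{id}\|_{W^{l,p}(X)}<\varepsilon$ for each given pair which is soft in dimension $2d+n$;*

*(c) $\|(h_t-\mathrm{id})|M\|_{W^{l,p}(M)}<\varepsilon$ for each given pair which is soft in dimension $d$.*

**Addendum** (Relative version). *Let $M$ be any submanifold with $d\ge1$, let $K\subset M$ be compact, and suppose that the fields are already straight near a closed set $K'\subset M$. Then they can be straightened near $K$ by an isotopy satisfying (a)–(c), supported in a given neighbourhood of $K$, with nothing changed near $K'$.*

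The addendum covers compact manifolds with boundary, after adding a collar.

Say that something can be done *gently* if it can be done subject to (a)–(c), for every $\varepsilon$ and every finite list of pairs. A $C^\infty$-small isotopy is gentle. Two gentle steps in succession make a gentle step, since the second is chosen after the first, and composition with a fixed diffeomorphism is continuous in each norm.

It may help to keep in mind a curve in $\mathbb R^3$. Foliate $\mathbb R^3$ by parallel vertical planes, and suppose that the curve touches one of them at a single point. Near that point rotate every plane within itself, by an angle which dies out very slowly in the logarithm of the distance. This is almost an isometry. It creates no new tangency with the planes, and so the curve can become vertical only at the given point. Turning the tangent there past the vertical puts a kink in the projection.

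### Slow cut-offs

Let $B\subset X$ be a closed submanifold. Write the points of a tubular neighbourhood as $z=(x,y)$, with $x\in B$ and $y\in T_xX/T_xB$. Put $\rho=|y|$, using the quotient metric. A chart of $B$ and an orthonormal frame of the normal bundle give coordinates, which we use to identify nearby tangent spaces with $T_xX$. A linear map which kills $T_xB$ can be applied to $y$.

Fix $\chi\colon\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $|\chi'|\le2$. For small $r>0$ and $L\ge1$ put
$$\tau=\chi\big(L^{-1}\log(r/\rho)\big).\tag{1}$$
Thus $\tau=1$ for $\rho\le re^{-L}$ and $\tau=0$ for $\rho\ge r$. The form $d\tau$ kills $T_xB$ and has norm at most $2/(L\rho)$. The derivatives of $\tau$ of order $i\ge1$ are $O(L^{-1}\rho^{-i})$.

Let $g_s$, $0\le s\le1$, be a smooth family of maps of the tube into $X$ which fix $B$ pointwise, with $g_0$ the inclusion. Put $D_s(x)=dg_s(x)$ for $x\in B$, and use a dot for $\partial/\partial s$. The *slow cut-off* of $g_s$ is $G_t(z)=g_{t\tau(z)}(z)$, extended by the identity.

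**Lemma 2.2.** *(i) $G_t$ moves points by $O(r)$. For $\rho\le r$ and $s=t\tau(z)$,*
$$dG_t(z)=D_s(x)+t\,(\dot D_s(x)y)\otimes d\tau+O(r).$$

*(ii) $G_t$ is an ambient isotopy whenever its derivative is everywhere invertible. This holds if the $D_s$ are invertible, $r$ is small and $L$ is large.*

*(iii) Let $(l,p)$ be soft in dimension $\operatorname{codim}B$. Then $G_t\to\mathrm{id}$ in $W^{l,p}(X)$, uniformly in $t$, as $r\to0$ and $L\to\infty$. The same holds on a submanifold $M\supset B$, using the codimension of $B$ in $M$.*

**Proof.** In coordinates $G_t(z)-z=H(z,t\tau(z))$, where
$$H(z,s)=g_s(z)-z=(D_s(x)-I)y+O(\rho^2).$$
The chain rule gives (i), and the middle term there is $O(1/L)$. A local diffeomorphism which is the identity outside a compact set is a covering, and the number of sheets is constant in $t$. This gives (ii).

All $s$-derivatives of $H$ vanish on $B$. So a derivative of $G_t-\mathrm{id}$ of order $i\ge1$ is $O(1)+O(L^{-1}\rho^{1-i})$. The second term occurs only for $re^{-L}\le\rho\le r$, and both vanish for $\rho\ge r$. If $B$ has codimension $N$, the $p$th power of the $L^p$ norm is at most a constant times
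$$r^N+L^{-p}\int_{re^{-L}}^r\rho^{\,N-1-(i-1)p}\,d\rho.$$
This tends to zero if $(i-1)p<N$. If $(i-1)p=N$, the second term equals $L^{1-p}$, which tends to zero for $p>1$. On $M$ the computation is the same, since $\rho$ is comparable to the distance from $B$ in $M$. ∎

### The foliation

We straighten the fields in turn. Suppose that the first $j-1$ are already $e_1,\dots,e_{j-1}$, and write $E$ for their span. Put $e=e_j$ and let $\alpha$ be the $j$th field. The later fields can be carried along with any deformation of the first $j$, by homotopy lifting, so we ignore them.

**Lemma 2.3.** *After a $C^\infty$-small isotopy of $M$ and a small homotopy of $\alpha$, the field $\alpha$ extends to a field $Y$ near $M$ which commutes with $e_1,\dots,e_j$ and is independent of them.*

**Proof.** Write $X=Q'\times\mathbb R^j$, so that $\dim Q'\ge q>m$. Since $TM\cap E=0$, the intersection $TM\cap\mathbb R^j$ has dimension at most one. By lemma A.1 we may assume that $M$ meets each fibre $\{x\}\times\mathbb R^j$ in a countable set. Since $\dim Q'>m$, we may also assume that $\alpha$ is nowhere tangent to these fibres.

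Each point of $M$ now lies in arbitrarily small boxes $U\times V$ such that $\overline U\times\partial V$ misses $M$. Indeed, first choose a ball $V$ whose boundary misses $M$ in the fibre through the point, and then choose $U$ small. Take a bump function supported in $U$ and multiply it by the characteristic function of $V$. Near $M$ the product is smooth and is killed by $e_1,\dots,e_j$. Normalising finitely many such products gives a partition of unity near $M$ which is killed by $e_1,\dots,e_j$.

On each box choose a field which is independent of the $\mathbb R^j$ coordinates and close to $\alpha$ on $M$. Patching these with the partition of unity gives $Y$. ∎

The plane field $P=E\oplus\langle e,Y\rangle$ is integrable near $M$. It meets $TM$ in dimension at most one, because $TM\cap(E\oplus\langle Y\rangle)=0$. Its codimension is $m+c-1$, where $c=d+n-j\ge d$. By lemma A.1 we may assume that $M$ is in *general position* with respect to $P$. In particular the sets
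$$B_0=M,\qquad B_{i+1}=\{x\in B_i: T_xB_i\cap P_x\ne0\}$$
are closed submanifolds, and $B_i$ has codimension $ic$ in $M$. For $i\ge1$ it has codimension at least $d$ in $M$ and at least $2d+n$ in $X$.

Put $v_\theta=\cos\theta\;e+\sin\theta\;Y$. An *angle function* is a smooth function $a\colon M\to\mathbb R$ such that $e_1,\dots,e_{j-1},v_a$ are normal fields. We start with $a=\pi/2$ and wish to reach $a=0$.

### The twist

**Lemma 2.4.** *Let $i\ge1$, and let $a$ be an angle function which vanishes near $B_{i+1}$. One can gently construct an isotopy $h_t$ together with:*

- *an ambient isotopy $k_t$ which preserves $P$, fixes $B_i$ and satisfies $k_t(M)=h_t(M)$;*
- *angle functions $a_t$ on $h_t(M)$, continuous in $t$, with $a_0=a$ and $a_1=0$ on $B_i$.*

**Proof.** Put $B=B_i$.

*The rotation.* For $x\in B-B_{i+1}$ we have $T_xB\cap P_x=0$. Let $\Pi_x$ be the orthogonal complement of $T_xB\oplus E$ in $T_xB\oplus P_x$. It has dimension two. Write $v\mapsto\bar v$ for orthogonal projection to $\Pi_x$. This maps $\langle e,Y\rangle$ isomorphically, and so orients $\Pi_x$.

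Let $\omega(x)$ be the signed angle swept out by $\bar v_\theta$ as $\theta$ runs from $a(x)$ to $0$. Let $R_s(x)$ rotate $\Pi_x$ through $s\,\omega(x)$ and fix its orthogonal complement in $T_xX$. Since $\omega=0$ near $B_{i+1}$, this extends smoothly over $B$ by the identity.

The image of $R_s-I$ lies in $P\oplus TB$. Write
$$R_s-I=A_s+C_s,$$
where $A_s$ has values in $P$ and $C_s$ has values in $TB$. Both maps kill $TB$ and $E$. Hence $A_sC_s=0$ and $C_s^2=0$, and
$$R_s=(I+A_s)(I+C_s),$$
with both factors invertible.

*Realising the factors.* For $z=(x,y)$ near $B$ choose smooth maps $\Phi(z,u)$, for small $u\in P_x$, and $\Psi(z,u)$, for small $u\in T_xB$, with these properties.

- Both equal $z$ when $u=0$, and at $(x,0)$ their $u$-derivatives are the inclusions.
- $\Phi(z,u)$ lies in the local leaf of $P$ through $z$.
- $\Psi(z,u)\in M$ whenever $z\in M$.

For $\Phi$, flow along the constant combination of $e_1,\dots,e_j,Y$ which equals $u$ at $x$. For $\Psi$, extend the vectors of $TB$ linearly over the tube so that they are tangent to $M$ at points of $M$. Then apply the exponential map of a metric in which $M$ is totally geodesic.

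Put
$$\phi_s(z)=\Phi(z,A_s(x)y),\qquad\psi_s(z)=\Psi(z,C_s(x)y).$$
These maps fix $B$, and their derivatives along $B$ are $I+A_s$ and $I+C_s$. Let $h_t$ be the slow cut-off of $\phi_s\circ\psi_s$ and let $b_t$ be the slow cut-off of $\psi_s$. By lemma 2.2, with $s=t\tau(z)$,
$$\begin{aligned}dh_t&=R_s+S+O(r),& S&=t(\dot R_sy)\otimes d\tau,\qquad |S|\le2|\omega|/L,\\ db_t&=I+T+O(r),& T&=C_s+t(\dot C_sy)\otimes d\tau.\end{aligned}\tag{2}$$
For $r$ small and $L$ large, both are ambient isotopies. As $R_s$ is orthogonal, $h_t$ satisfies (a). It satisfies (b) and (c) by lemma 2.2(iii).

Now $b_t$ maps $M$ into $M$, and therefore onto $M$. Put $k_t=h_t\circ b_t^{-1}$, so that $k_t(M)=h_t(M)$. Since $h_t(z)=\phi_{t\tau(z)}(b_t(z))$, the map $k_t$ moves each point within its local leaf. Thus $k_t$ preserves $P$ exactly.

*The angle functions.* By (2), $dk_t=I+A_s+o(1)$ uniformly on the tube as $r\to0$ and $L\to\infty$. Since $A_s$ kills $E$, the fields
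$$dk_t^{-1}(e_1),\ \dots,\ dk_t^{-1}(e_{j-1}),\ v_a$$
are uniformly close to $e_1,\dots,e_{j-1},v_a$. So they are normal to $M$. Applying $dk_t$ shows that $e_1,\dots,e_{j-1},dk_t(v_a)$ are normal to $k_t(M)$.

The last of these fields lies in $P$. Hence there is a unique continuous family of functions $a_t$, with $a_0=a$, such that $dk_t(v_a)$ is a positive multiple of $v_{a_t}$ modulo $E$. These are angle functions.

Near $B$ we have $k_t=\phi_t$. At $x\in B-B_{i+1}$ it follows that
$$dk_t(v_a)=(I+A_t)v_a\equiv R_tv_a\pmod{T_xB}.$$
So $\bar v_{a_t}$ is a positive multiple of $R_t\bar v_a$, and it turns through the total angle $\omega(x)$. By the definition of $\omega$ this gives $a_1(x)=0$. Near $B_{i+1}$ nothing moves and $a$ is already zero. ∎

**Proof of theorem 2.1.** It is enough to straighten the $j$th field gently. Apply lemmas 2.3 and A.1 and start with $a=\pi/2$. The set $B_{m+1}$ is empty. Apply lemma 2.4 for $i=m,m-1,\dots,1$ in turn.

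Since $k_1$ preserves $P$, the new manifold $k_1(M)$ is again in general position, and its strata are the images under $k_1$ of the old ones. Being an angle function is an open condition. So a small homotopy makes $a_1$ vanish near $B_i$, and the next step can proceed.

At the end $a$ vanishes near $B_1$. Off $B_1$ we have $TM\cap P=0$, so no condition is imposed on $a$ there. Hence $(1-t)a$ is a homotopy of angle functions, and it ends with $v_0=e_j$. ∎

**Proof of the addendum.** We work near $K$, shrinking $M$ when convenient, inside an open set in which $M$ is closed. Homotopies of the fields are cut off outside a neighbourhood of $K$. Let $O$ be a neighbourhood of $K'$ on whose closure the fields are straight. There are three changes.

First, the perturbation of $M$ in lemma 2.3 is not needed over $O$, where $M$ already meets the fibres discretely. So it can be made away from $K'$.

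Second, $Y$ is close to $e$ over $O$. We can therefore start with an angle function with values in $[0,\pi/2]$ which is $0$ near $K'$ and $\pi/2$ outside $O$. General position with respect to $P$ is used only near the support of $a$, so this too is arranged away from $K'$.

Third, in lemma 2.4 we multiply $\omega$ by a compactly supported function equal to $1$ near $K$. The twist takes place in a thin tube over the support of $\omega$. Both $b_1$ and $k_1$ fix $B$, so $h_1(K)\cap B=K\cap B$, and $a_1$ vanishes on $B$ near this set. The induction then continues with $h_1(K)$ in place of $K$. ∎

## 3 Sharpness

Let $f\colon M\to Q$ be the projection. Call a point *simply singular* if $df$ has one-dimensional kernel there and the 1-jet of $f$ is transverse to the jets of corank one. These jets have codimension $d+1$. Such points persist under small perturbations.

Near a simply singular point, $M$ has coordinates $(u,u')\in\mathbb R^{d+1}\times\mathbb R^{m-d-1}$ in which the singular set is $u=0$. Consider a small sphere $\Sigma$ on which $|u|$ and $u'$ are constant. By transversality, $df|\Sigma$ is homotopic, up to change of bases, to the standard map
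$$S^d\to V_m(\mathbb R^q)$$
which fixes $m-1$ vectors of a frame and varies the last. This map generates the non-zero group $\pi_d(V_m(\mathbb R^q))$ [17; 25.6]. Working in a chart of $Q$, we conclude:

$(*)$ *No field of injective linear maps $\mathbb R^m\to\mathbb R^q$ on the disc bounded by $\Sigma$ is uniformly close to $df$ on $\Sigma$.*

### Sobolev norms

**Theorem 3.1.** *For all $n\ge1$ and $1\le d\le m$ there is a closed $M^m\subset\mathbb R^q\times\mathbb R^n$ with $n$ normal fields and the following property. If $(l,p)$ is not soft in dimension $2d+n$, straightening isotopies cannot tend to the identity both uniformly and in $W^{l,p}(X)$. If it is not soft in dimension $d$, they cannot do so both uniformly and in $W^{l,p}(M)$.*

*Every $M\subset Q\times\mathbb R^n$ with a simply singular point has this property.*

**Proof.** Suppose that $M$ has a simply singular point and that such a sequence of isotopies exists. Let $h^{(i)}$ be their final maps. The spheres $\Sigma$ fill an open subset of $M$. Their products with a normal disc of $M$ fill an open subset of $X$, and have dimension $d+(d+n)$.

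In the first case, Fubini's theorem gives one such product on which a subsequence of the $dh^{(i)}$ converges in $W^{l-1,p}$. By the Sobolev embedding theorem the convergence there is uniform. In the second case apply the same argument to the spheres themselves. Either way, the projections of the $h^{(i)}|M$ are immersions whose derivatives converge to $df$ uniformly on some $\Sigma$. They map the disc bounded by $\Sigma$ into a chart, since they converge uniformly. This contradicts $(*)$.

If $d<m$, take the standard sphere, whose normal bundle is trivial. Move it by an isotopy until a small piece has the form
$$x\mapsto(x_1,\dots,x_{m-1},\,x_m^2,\,x_1x_m,\dots,x_dx_m;\ x_m,0,\dots,0).$$
The origin is then simply singular.

If $d=m$, take the standard $S^m\subset\mathbb R^{2m}\times0$. Normal fields correspond to maps $S^m\to V_n(\mathbb R^{m+n})$, and $e_1,\dots,e_n$ gives a constant map. Choose an essential map. Here $\dim X=2d+n$ and $\dim M=d$, so either hypothesis makes $h_t|M$ small in $C^1$ for all $t$. The $e_i$ then remain normal throughout, and $dh_t^{-1}(e_i)$ gives a null-homotopy of the chosen map. This is a contradiction. ∎

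Theorems 2.1 and 3.1 together prove the Sharp Compression Theorem.

### Curvature

Let $\kappa(\varepsilon)$ be the infimum, over straightening isotopies satisfying (a), of the maximum norm of the second fundamental form of $h_1(M)$.

**Theorem 3.2.** *Let $M$ be closed, with $n$ normal fields and $d\ge1$.*

*(i) If $M$ has a simply singular point, there is $c>0$ such that $\kappa(\varepsilon)\ge e^{c/\varepsilon}$ for all small $\varepsilon$.*

*(ii) Let $n=1$. After an arbitrarily $C^\infty$-small change of $M$, independent of $\varepsilon$, there is $C$ such that $\kappa(\varepsilon)\le e^{C/\varepsilon}$ for all small $\varepsilon$.*

**Proof of (i).** We use John's theorem [12]. It states that if all singular values of the derivative of a map on a Euclidean ball of radius $r$ are within a small $\eta$ of $1$, then the map is uniformly within $C\eta r$ of an isometry, where $C$ depends only on the dimension.

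Let $h=h_1$, and suppose that $h(M)$ has curvature at most $\kappa$, where $\kappa\ge1$. Work in a product chart about the singular point and let $x\in M$ lie near that point. After a linear change of coordinates the metric is Euclidean at $x$. For $r\le\sqrt\varepsilon$, John's theorem gives an orthogonal map $\Theta_r$ with
$$|h(z)-h(x)-\Theta_r(z-x)|\le C(\varepsilon+r)r\qquad\text{for }|z-x|\le r.$$
It follows that $|\Theta_r-\Theta_{r'}|\le C(\varepsilon+r)$ for $r/2\le r'\le r$.

At $r=\sqrt\varepsilon$ we have $|\Theta_r-I|\le C\sqrt\varepsilon$, because $h$ moves points less than $\varepsilon$. At $r=\varepsilon/\kappa$, the image of the part of $M$ within $r$ of $x$ lies within $C\kappa r^2=C\varepsilon r$ of the tangent plane to $h(M)$ at $h(x)$. So that plane is within $C\varepsilon$ of $\Theta_r(T_xM)$.

Summing over the dyadic scales between these two radii, the angle between $T_xM$ and $T_{h(x)}h(M)$ is at most
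$$C\sqrt\varepsilon+C\varepsilon\log(\kappa/\sqrt\varepsilon).$$
The planes $T_{h(x)}h(M)$ project injectively to $TQ$. By $(*)$, the angle therefore exceeds a fixed positive constant for some $x$. Hence $\log\kappa\ge c/\varepsilon$. ∎

**Proof of (ii).** Make the changes of $M$ required by lemmas 2.3 and A.1 once and for all. Then $M$, $P$ and the $B_i$ are fixed. We use the same large $L$ in each of the at most $m$ twists. Constants $C$ below are independent of $L$.

Call an object *moderate* if it and each of its derivatives is bounded by $e^{CL}$, where $C$ may depend on the order. Moderate objects are closed under sums, products and composition. They are also closed under division and inversion when the denominator or Jacobian is at least $e^{-CL}$.

Let $k$ be the product of the maps $k_1$ constructed before the twist along the $i$th stratum. The current manifold is $k(M)$, and we twist along $B=k(B_i)$. We assume inductively that:

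1. $k$, $k^{-1}$, $a$ and the isotopy so far are moderate, and $|a|\le C$;
2. $v_a$ makes an angle at least $e^{-CL}$ with $k(M)$;
3. $a$ vanishes within distance $e^{-CL}$ of $k(B_{i+1})$.

For the tube around $B$, and for $\Phi$ and $\Psi$, take the images under $k$ of fixed choices for $B_i\subset M$. By hypothesis 3 and lemma A.1, the angle between $P$ and $B$ is at least $e^{-CL}$ on the support of $a$. So $\omega,R_s,A_s,C_s$ are moderate, and so are $\phi_s,\psi_s$ on a tube of radius $e^{-CL}$.

The terms $O(r)$ in (2) are therefore at most $e^{CL}r$. Take $r=e^{-JL}$, with the constant $J$ so large that these terms are negligible even after multiplication by the moderate quantities occurring below. Then $\tau$ is moderate, and hence so are $h_t$ and $b_t$.

A linear isomorphism of oriented planes takes half-turns to half-turns, so it changes the angle swept by a path by less than $\pi$. Thus $|\omega|\le|a|+\pi\le C$. By (2), $h_t$ is $(1+C/L)$-bi-Lipschitz.

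The map $T$ in (2) has image in $T_xB$ and kills $T_xB$, so $(I+T)^{-1}=I-T$. Hence $b_t$ is a diffeomorphism with moderate inverse, and $k_t^{\pm1}$ are moderate. Since $n=1$ we have $E=0$, and $v_{a_t}$ is a positive multiple of $dk_t(v_a)$. So $a_t$ is an angle function with moderate derivatives, and hypothesis 2 persists.

To bound $a_t$, observe from (2) that
$$dk_t(v)\equiv(R_s+S)v+O(r)\pmod{T_xB}.$$
Here $S$ kills $T_xB$, and $|S|\le\frac12$ for large $L$. For all $t$, the projection of $dk_t(v_a)$ to $\Pi_x$ therefore stays within a right angle of $R_s\bar v_a$. It follows that $|a_t-a|\le\max|\omega|+2\pi\le C$.

Finally, $a_1$ vanishes on $B$ and is moderate. By hypothesis 2, a moderate cut-off makes it vanish within $e^{-CL}$ of $B$, while preserving hypothesis 2. This completes the induction.

The whole isotopy is moderate, is $(1+C/L)$-bi-Lipschitz, and moves points by at most $e^{-L}$. Take $L$ to be a large constant multiple of $1/\varepsilon$. ∎

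## 4 Directed embeddings

Now let $X$ be any Riemannian manifold, and let $A$ be an open subset of the bundle of tangent $m$-planes. A submanifold is *$A$-directed* if its tangent planes lie in $A$. The $m$-planes containing a given $(m-1)$-plane $\ell$ form a projective space $\mathbb P(\ell)$.

Call $A$ *co-thin* if, for every $\ell$, either $A$ misses $\mathbb P(\ell)$, or $A$ meets every non-empty connected open subset of $\mathbb P(\ell)$ in a non-empty connected set. The second alternative holds when $\mathbb P(\ell)-A$ is a stratified set of codimension at least two. Bundle automorphisms of $TX$ preserve co-thinness.

**Theorem 4.1** (Deformation theorem). *Let $A$ be co-thin, and let $M$ be an $A$-directed submanifold which is closed as a subset of $X$. Let $\Lambda_t$ be a smooth path of automorphisms of $TX$ over the identity, with $\Lambda_0=I$ and $\Lambda_t=I$ outside a compact set. Given $\varepsilon>0$, there is an ambient isotopy $h_t$ satisfying (a) such that $h_1(M)$ is $\Lambda_1A$-directed.*

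*Moreover there is a continuous family of plane fields $G_t$ in $\Lambda_tA$ along $h_t(M)$ which are within $\varepsilon$ of the tangent planes, and equal to them for $t=0,1$.*

**Addenda.** *(i) If $\Lambda_t=I$ near a closed set, then $h_t$ can be taken to be the identity near that set.*

*(ii) The theorem and (i) hold for families parametrised by a compact manifold of any dimension.*

We use Gromov's convex integration [8], with loops that move slowly on a logarithmic scale. For a vector-valued function $\gamma$ on $\mathbb R$, let $\operatorname{osc}\gamma$ be its BMO seminorm: the supremum over intervals of the mean of $|\gamma-\operatorname{mean}\gamma|$.

**Lemma 4.2.** *Let $\nu$ be a Euclidean vector bundle over a manifold $V$. Let $\Omega\subset\nu$ be open, and suppose that each fibre $\Omega_x$ meets every non-empty connected open subset of $\nu_x$ in a non-empty connected set. Let $\sigma$ be a compactly supported section with values in $\Omega$, and let $\delta>0$.*

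*Then there is a smooth map $\gamma(x,s)\in\Omega_x$, of period $1$ in $s$ and vanishing outside a given neighbourhood of $\operatorname{supp}\sigma$, such that*
$$\int_0^1\gamma(x,s)\,ds=0,\qquad|\gamma|\le|\sigma|+\delta,\qquad\operatorname{osc}\gamma(x,\cdot)\le\delta.$$
*It is homotopic to $\sigma$ through maps into $\Omega$ with the same bounds on size and support.*

**Proof.** Let $x_0\in\operatorname{supp}\sigma$. The set $\Omega_{x_0}$ is open and dense, so it contains a pair $\pm\eta$ of arbitrarily small vectors. Cover the segment from $0$ to $\sigma(x_0)$ by a chain of small balls. Since $\Omega_{x_0}$ is dense and connected in each ball, there are paths $p(t)$ in $\Omega_{x_0}$ from $\pm\eta$ to $\sigma(x_0)$ with $|p(t)-t\sigma(x_0)|<\delta/4$. In a local orthonormal trivialisation, extend them to nearby $x$ by
$$p(x,t)=p(t)+t(\sigma(x)-\sigma(x_0)).$$

Cover $\operatorname{supp}\sigma$ by finitely many such neighbourhoods, and use the zero path on its complement. Take a partition of unity, and share each weight equally between the two paths of a pair. We obtain paths $p_0,\dots,p_k$ and weights $w_0,\dots,w_k$ with
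$$p_i(x,1)=\sigma(x),\qquad\sum_iw_i(x)\,p_i(x,0)=0.$$

Divide the circle $\mathbb R/\mathbb Z$ into consecutive intervals of lengths $w_i(x)$, starting at $0$, with initial points $s_i(x)$. Regard $\tau$ in (1) as a function of $\rho$, with $r=e^{-L}$, and put
$$\beta(x,s)=1-\prod_i\Big(1-\tau\big(\operatorname{dist}(s,s_i(x))\big)\Big).$$
On the $i$th interval define $\gamma^0(x,s)=p_i(x,\beta(x,s))$. This is smooth, because $\beta=1$ and $\gamma^0=\sigma$ near all the division points.

Over the compact set where it can be non-zero, $\gamma^0$ takes values in a compact subset of $\Omega$ independent of $L$. Also $\beta=0$ off a set of measure $O(e^{-L})$, so the mean of $\gamma^0(x,\cdot)$ is $O(e^{-L})$. For large $L$ we may subtract this mean and remain in $\Omega$. Call the result $\gamma$.

We have $|\gamma^0-\beta\sigma|<\delta/4$. The function $\beta$ is $(2/L)$-Lipschitz in each of the functions $\log\operatorname{dist}(s,s_i)$, and the logarithm has bounded mean oscillation. Hence $\operatorname{osc}\gamma\le\delta/2+O(1/L)$. For the homotopy, restore the mean and then deform $\beta$ linearly to $1$. ∎

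The next lemma is the key step: a turn through an angle $\theta$ costs only $\theta^2$ in distortion. Let $\nu$ now be the perpendicular normal bundle of $M$.

**Lemma 4.3.** *There are constants $\theta_0,C>0$, depending only on $m$, with the following property. Let $A$ be co-thin and let $M$ be closed as a subset of $X$. Let $G$ be a field of planes in $A$ along $M$ which is the graph of a compactly supported map $F\colon TM\to\nu$, with $|F|\le\theta\le\theta_0$.*

*Then an arbitrarily $C^0$-small, $(1+C\theta^2)$-bi-Lipschitz ambient isotopy makes $M$ $A$-directed. Along the isotopy, $G$ deforms in $A$ to the final tangent field, staying within $C\theta$ of the tangent planes.*

**Proof.** Use the exponential map to identify a thin tube around the relevant compact part of $M$ with part of $\nu$. The normal connection splits the tangent space at $(x,y)$ as $T_xM\oplus\nu_x$. Let $\mathcal R$ be the open set of triples $(x,y,F')$ for which the graph of $F'\colon T_xM\to\nu_x$ lies in $A$ at $(x,y)$. The graph of a section $u$ is $A$-directed exactly when $(x,u,\nabla u)\in\mathcal R$ for all $x$.

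Using a partition of unity and nearly orthonormal charts, write $F$ as a finite sum
$$F=\sum_jd\lambda_j\otimes\sigma_j,\qquad|d\lambda_j|\le2,\qquad\sum_j|\sigma_j|\le2m\theta.$$
Here $\lambda_j$ is a coordinate function and $\sigma_j$ is a section of $\nu$ with compact support in its chart. Fix a small $\delta>0$.

*The submanifold.* Starting with $u_0=0$, we construct sections $u_j$ such that $(x,u_j,F_j)\in\mathcal R$, where
$$F_j=\nabla u_j+\sum_{i>j}d\lambda_i\otimes\sigma_i.$$
Given $u_{j-1}$, put $\lambda=\lambda_j$ and $\sigma=\sigma_j$, and let
$$\Omega_x=\{\eta\in\nu_x:(x,\,u_{j-1},\,F_{j-1}+d\lambda\otimes(\eta-\sigma))\in\mathcal R\}.$$
This is the part of $A$ in an affine chart of some $\mathbb P(\ell)$, and it contains $\sigma(x)$. So lemma 4.2 gives loops $\gamma$. Their primitives $\Gamma(x,s)=\int_0^s\gamma$ are periodic. Put
$$u_j=u_{j-1}+K^{-1}\Gamma(x,K\lambda(x)).$$
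Then
$$F_j=F_{j-1}+d\lambda\otimes\big(\gamma(x,K\lambda(x))-\sigma\big)+O(1/K).$$
By compactness $(x,u_j,F_j)\in\mathcal R$ for large $K$. The homotopy in lemma 4.2, followed by a linear homotopy of size $O(1/K)$, joins $(u_{j-1},F_{j-1})$ to $(u_j,F_j)$ in $\mathcal R$. For small $\delta$ and large frequencies, all slopes are at most $C\theta$. The graph of the last $u_j$ is $A$-directed.

*The ambient extension.* We extend $u_j-u_{j-1}$ to a vector field whose derivative is almost skew. Let $\mu\ge0$ be an even bump function on $[-1,1]$ with integral one, and put
$$\Gamma_r(x,s)=\int\Gamma(x,s+r\xi)\,\mu(\xi)\,d\xi,\qquad\gamma_r=\partial_s\Gamma_r.$$
The three quantities $\partial_r\Gamma_r$, $r\,\partial_s\gamma_r$ and $r\,\partial_r\gamma_r$ are the integrals of $\gamma(x,s+r\xi)$ against $\xi\mu$, $-\mu'$ and $-(\xi\mu)'$ respectively. These kernels have integral zero. Hence
$$|\partial_r\Gamma_r|+r|\partial_s\gamma_r|+r|\partial_r\gamma_r|=O(\operatorname{osc}\gamma)=O(\delta).\tag{3}$$
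Also $r\gamma_r=-\int\Gamma(x,s+r\xi)\mu'(\xi)\,d\xi$ is bounded, together with its $x$-derivatives.

Let $\zeta$ be a fixed cut-off function on the tube, equal to $1$ near $M$. With $r=K|y|$ and $s=K\lambda(x)$, define
$$U_j(x,y)=\zeta\cdot\Big(K^{-1}\Gamma_r(x,s)-\langle\gamma_r(x,s),y\rangle\,\operatorname{grad}\lambda\Big).$$
This is smooth, since $\Gamma_r$ is smooth and even in $r$. It equals $u_j-u_{j-1}$ on $M$. Since $|y||\gamma_r|=O(1/K)$, we have $U_j=O(1/K)$.

Now differentiate. The derivatives which fall on $\zeta$, on the explicit variable $x$, on $\operatorname{grad}\lambda$ or on the frames contribute $O(1/K)$. Those which produce one of the expressions in (3) contribute $O(\delta)$, with a constant depending only on the charts and the tube. What remains is
$$\nabla_ZU_j=\zeta\cdot\Big(d\lambda(Z)\,\gamma_r-\langle\gamma_r,Z\rangle\operatorname{grad}\lambda\Big)+O(\delta)+O(1/K).$$
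The leading term is skew for the metric of $T_xM\oplus\nu_x$, and has norm at most $2(|\sigma_j|+\delta)$. That metric differs from the true one by $O(|y|)$, and the resulting error is $O(|y||\gamma_r|)=O(1/K)$.

Choose $\delta$ small, and then choose the frequencies $K$ large in succession. Every sum $U=\sum t_jU_j$ with $0\le t_j\le1$ is then as $C^0$-small as we like. It satisfies $|\nabla U|\le C\theta$, and the symmetric part of $\nabla U$ has norm at most $\theta^2$. Consequently
$$|Z+\nabla_ZU|^2=|Z|^2+2\langle\nabla_ZU,Z\rangle+|\nabla_ZU|^2=(1+O(\theta^2))|Z|^2.$$
Up to parallel transport and an error tending to zero with $U$, the derivative of $z\mapsto\exp_zU(z)$ is $I+\nabla U$. So this map is a $(1+C\theta^2)$-bi-Lipschitz diffeomorphism, and it carries $M$ to the graph of $U|M$. Raising the $t_j$ from $0$ to $1$ in turn gives the isotopy. ∎

**Proof of theorem 4.1.** Divide $[0,1]$ at the points $t_i=i/N$. Suppose that $M$ has been moved to a $\Lambda_{t_i}A$-directed submanifold $M_i$. The planes $\Lambda_{t_{i+1}}\Lambda_{t_i}^{-1}(TM_i)$ lie in $\Lambda_{t_{i+1}}A$. They have slope at most $\theta=C'/N$ over $TM_i$, where $C'$ depends only on the path $\Lambda_t$. Lemma 4.3 gives $M_{i+1}$, moving points less than $\varepsilon/N$.

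The total distortion is at most $(1+CC'^2/N^2)^N$, which tends to $1$ as $N\to\infty$.

To obtain $G_t$, spend the first half of each interval turning the planes by $\Lambda_t\Lambda_{t_i}^{-1}$ at double speed, and the second half performing lemma 4.3. The resulting planes lie in $\Lambda_{t'}A$, where $t'$ is a continuous function of $t$ with $|t-t'|\le1/N$ and $t'=t$ at the division points. Apply $\Lambda_t\Lambda_{t'}^{-1}$ to them. They are then within $O(1/N)$ of the tangent planes. ∎

**Proofs of the addenda.** The isotopy in lemma 4.3 is supported arbitrarily near the support of $F$, which gives (i). For (ii), take the partitions of unity on the product of $M$ with the parameter space, and include the parameter in the variable $x$ of lemma 4.2. No general position has been used, and all estimates are uniform over a compact set of parameters. ∎

**Corollary 4.4.** *Let $M$ be closed and let $A$ be co-thin. If the tangent plane field of $M$ is homotopic to a field of planes in $A$, then an isotopy satisfying (a) makes $M$ $A$-directed.*

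**Proof.** Cover the homotopy by automorphisms $\Lambda_t$ of $TX|M$, and extend them with compact support. Then $M$ is $\Lambda_1^{-1}A$-directed. Apply the theorem to this co-thin set. ∎

**Corollary 4.5** (Almost isometric normal deformation). *Let $M^m$ be closed. Let $\xi_t$ be a homotopy of $n$-plane fields near $M$, with $\xi_0$ normal to $M$ and $m+n<\dim X$. Then there is an isotopy satisfying (a), covered by a homotopy of normal plane fields from $\xi_0|M$ to $\xi_1|h_1(M)$.*

**Proof.** Work in a neighbourhood of $M$, and let $A$ consist of the $m$-planes independent of $\xi_0$. If $\ell\cap\xi_0\ne0$, then $A$ misses $\mathbb P(\ell)$. Otherwise $\mathbb P(\ell)-A$ is a projective subspace of codimension $\dim X-m-n+1\ge2$. So $A$ is co-thin.

Choose $\Lambda_t$ with $\Lambda_t\xi_0=\xi_t$ near $M$ and apply the theorem. The planes $G_t$ are independent of $\xi_t$. For the covering homotopy, move $\xi_t$ by the least rotation carrying $G_t$ to the tangent plane of $h_t(M)$. ∎

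The addenda give relative and parametrised versions of both corollaries.

**Remark.** Some hypothesis like co-thinness is needed. Suppose that for every $\varepsilon$ an isotopy satisfying (a) makes a compact $M$ $A$-directed. The maps $h_1|M$ converge uniformly to the inclusion, with Lipschitz constants tending to $1$. Their derivatives converge weakly in $L^2$ and their $L^2$ norms converge, so the derivatives converge strongly. Hence the tangent planes of $M$ already lie in the closure of $A$. In particular there is no almost isometric version of Gromov's theorem for arbitrary open sets $A$.

## A Appendix: general position

The following is the corank one case of the Thom–Boardman stratification [2, 13], in the form used above.

**Lemma A.1.** *Let $M^m\subset X$ be closed. Let $P$ be an integrable plane field near $M$, of codimension $m+c-1$ with $c\ge1$, and suppose that $\dim(T_xM\cap P_x)\le1$ everywhere. After a $C^\infty$-small isotopy of $M$, the following hold.*

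*(i) The sets $B_0=M$ and $B_{i+1}=\{x\in B_i:T_xB_i\cap P_x\ne0\}$ are closed submanifolds, and $B_i$ is empty or has codimension $ic$ in $M$.*

*(ii) For $x\in B_i$, the least angle between $T_xB_i$ and $P_x$ is at least a positive constant times $\min(1,\operatorname{dist}(x,B_{i+1}))$.*

*(iii) $M$ meets each local leaf in a countable set.*

**Proof.** In a foliation chart, the leaves are the fibres of a submersion to $\mathbb R^{m+c-1}$. Its restriction to $M$ has corank at most one. By Thom's jet transversality theorem [11; II.4.9], a small perturbation makes this restriction transverse to the Boardman manifolds $\Sigma^{1,\dots,1}$ over a given compact part of the chart. The condition is open and independent of the chart. So we may treat finitely many charts in turn, and perturb only near a given compact set if we wish.

Near a singular point there are coordinates $(x,t)\in\mathbb R^{m-1}\times\mathbb R$ in which the restriction is $(x,t)\mapsto(x,g(x,t))$, with $g$ taking values in $\mathbb R^c$. Transversality says that the $ic$ equations
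$$\partial_tg=\partial_t^2g=\dots=\partial_t^ig=0$$
are independent wherever they hold.

Along $B_1=\{\partial_tg=0\}$ the line $TM\cap P$ is spanned by $\partial_t$. Suppose that the displayed equations define $B_i$. Then the component of $\partial_t$ normal to $B_i$ is $(0,\dots,0,\partial_t^{i+1}g)$. So the next set of equations defines $B_{i+1}$, which proves (i). This component vanishes transversally along $B_{i+1}$, and (ii) follows by compactness.

Finally, each of the finitely many manifolds $B_i-B_{i+1}$ is immersed by the submersion, and so meets each fibre in a discrete set. This proves (iii). ∎
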